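# Closed Form and Convergence of the Non-Abelian Seiberg-Witten Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the Seiberg-Witten map for $U(N)$ from the zero modes of a supersymmetric oscillator coupled to the gauge field. The covariant coordinate becomes a normalized expectation value of a supersymmetric Wilson line. This gives the general term of the map, including its tensor and color structure, exactly in $\theta$ and without recursion. We prove that the series converges for fields obeying explicit bounds. We also continue a metric-dependent version to large fields, under a gauge invariant condition on the field strength.

## 1. Introduction

The Seiberg-Witten map sends an ordinary gauge field $A$ to a noncommutative one $\hat A$ in a way that respects gauge equivalence [1]. Its expansion in $A$ at fixed $\theta$ involves the generalized star products [2,3]. For $U(1)$, Okuyama derived this expansion from a boundary path integral [4,5]. In [5] he obtained the map through $O(A^3)$ and described the products in the general term by tree graphs. The tensor structure of that term was left undetermined.

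Soon afterwards, Liu's formula [3] for the inverse map $F(\hat A)$ was proved, again for $U(1)$ [6]. For non-Abelian groups there are constructions to all orders in $\theta$ based on Kontsevich's formality map [7], on Fedosov quantization [8] and on recursion relations [9]. Recursions in the number of gauge fields, exact in $\theta$, were given in [10,11], and the cubic terms were worked out in [10,12]. These non-Abelian solutions are formal series. To our knowledge, neither a closed $\theta$-exact expression for the general term nor a convergence theorem has been available.

In this note we obtain both. For any $N$, a Seiberg-Witten map is given by

$$
x^i+\theta^{ij}\hat A_j=\langle W\rangle^{-1/2}\star\langle X^i(0)\,W\rangle\star\langle W\rangle^{-1/2},
\tag{1.1}
$$

$$
W={\bf P}\exp\, i\int_{-\infty}^{\infty}d\sigma\Big(\dot X^iA_i(X)-\tfrac12\psi^i\psi^jF_{ij}(X)\Big).
\tag{1.2}
$$

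Here $X$ is a Gaussian field with mean $x$, $\psi$ is a free fermion, and

$$
\langle X^i(\sigma)X^j(0)\rangle_c=\tfrac i2\theta^{ij}\,{\rm sgn}(\sigma)\big(1-e^{-|\sigma|}\big),\qquad
\langle\psi^i(\sigma)\psi^j(0)\rangle=-\tfrac i2\theta^{ij}e^{-|\sigma|}.
\tag{1.3}
$$

The general term is given in (3.1)–(3.4). Those formulas also cover degenerate $\theta$, as well as the direction from noncommutative to ordinary fields.

The bosonic propagator in (1.3) is the regulator of [4], where $\hat A$ was extracted order by order after subtracting divergences. With the fermions included, no subtraction is needed. Our method, projecting a connection onto zero modes, is the mechanism of the Nahm transform, whose noncommutative version is in [13]. Berezin-Toeplitz quantization, which uses such a projection, was related to a Seiberg-Witten map for finite matrices in [14]. The oscillator supercharge and the weight counting used below are familiar from Fedosov's work [15].

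Section 2 constructs the map and proves gauge equivalence. Section 3 computes the general term, derives (1.1) and compares with known results. Section 4 treats convergence and large fields, and section 5 lists what remains open.

## 2. Seiberg-Witten Map from Zero Modes

In this section, we construct a map between any two values $\theta_0$ and $\theta$ of the noncommutativity on ${\bf R}^d$. We write

$$
f\star g=f\exp\Big(\tfrac i2\overleftarrow{\partial_k}\theta^{kl}\overrightarrow{\partial_l}\Big)g,
$$

and $f\circ g$ for the same product with $\theta_0$. The usual map has $\theta_0=0$. The field $A_i$ is a Hermitian $N\times N$ matrix, and a $\circ$-unitary $g$ acts on it by $A_i^g=g\circ A_i\circ g^\dagger+ig\circ\partial_ig^\dagger$. We seek a Hermitian $\hat A[A]$ and a $\star$-unitary $\hat g(g,A)$ such that

$$
\hat A_i[A^g]=\hat g\star\hat A_i[A]\star\hat g^\dagger+i\hat g\star\partial_i\hat g^\dagger .
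\tag{2.1}
$$

Choose a real symmetric matrix $G^{ij}$, which may be zero, and form the Hermitian matrix

$$
C^{ij}=G^{ij}-\tfrac i2(\theta-\theta_0)^{ij}.
\tag{2.2}
$$

We introduce commuting variables $y^i$ and anticommuting variables $\eta^i$, and set

$$
\bar y^i=C^{ij}\frac{\partial}{\partial y^j},\qquad \bar\eta^i=C^{ij}\frac{\partial}{\partial\eta^j}.
$$

A state is an $N\times N$ matrix function $\Phi(x,y,\eta)$, and it is even or odd according to its degree in $\eta$. The vacuum $|0\rangle$ is the unit matrix.

The pairing $\langle\Phi|\Phi'\rangle$ takes values in matrix functions of $x$. It is fixed by requiring that $\bar y,\bar\eta$ be adjoint to $y,\eta$, and that $\langle f|f'\rangle=f^\dagger\star f'$ for states depending only on $x$. In particular $\langle0|\Phi\rangle=\Phi(x,0,0)$. The pairing is Hermitian, but need not be positive.

Until section 4 we work with formal series. We regard $\theta,\theta_0,G$ as proportional to a parameter $\hbar$, and give weight 1 to $y,\eta$ and weight 2 to $\hbar$. States are power series in $y,\eta,\hbar$ with smooth coefficients. Every series in this section has finitely many terms of each weight.

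The supercharge is

$$
Q=\eta^i\frac{\partial}{\partial y^i}+y^i\frac{\partial}{\partial\eta^i},\qquad Q^2={\cal N},
$$

where ${\cal N}$ counts the total degree in $y$ and $\eta$. It is symmetric for the pairing, since it exchanges two sets of oscillators with the same inner product $C^{ij}$. Let $R=Q/{\cal N}$ on states of positive degree, and $R=0$ in degree zero. Then $R$ is symmetric and

$$
QR=RQ=1-|0\rangle\langle0|.
\tag{2.3}
$$

Next we define the symmetric operators

$$
\xi^i=y^i+\bar y^i,\qquad \psi^i=-i[Q,\xi^i]=-i(\eta^i-\bar\eta^i).
$$

They raise the weight by one and obey

$$
[\xi^i,\xi^j]=-i(\theta-\theta_0)^{ij},\qquad \{\psi^i,\psi^j\}=2G^{ij},\qquad[\xi^i,\psi^j]=0 .
$$

A matrix function $f$ acts on states as $f(x+\xi)$:

$$
\pi(f)\Phi=\sum_{n\ge0}\frac1{n!}\,\xi^{i_1}\cdots\xi^{i_n}\,(\partial_{i_1}\cdots\partial_{i_n}f)\star\Phi .
$$

We shall use three properties:

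$$
\pi(f)\pi(f')=\pi(f\circ f'),\qquad \pi(f)^\dagger=\pi(f^\dagger),\qquad [Q,\pi(f)]=i\psi^i\pi(\partial_if).
\tag{2.4}
$$

At each weight the first is an identity between bidifferential operators, so it suffices to check it on plane waves. There the phase $e^{-\frac i2k\theta p}$ from $e^{ikx}\star e^{ipx}$ and the phase $e^{\frac i2k(\theta-\theta_0)p}$ from $e^{ik\xi}e^{ip\xi}$ combine into $e^{-\frac i2k\theta_0p}$. The second property holds because $\xi$ is symmetric, and the third because $\psi$ commutes with $\xi$.

Now we couple the supercharge to the gauge field:

$$
Q_A=Q+V,\qquad V=\psi^i\pi(A_i).
$$

By (2.4), this operator is symmetric and gauge covariant,

$$
\pi(g)\,Q_A=Q_{A^g}\,\pi(g).
\tag{2.5}
$$

It also commutes with $\star$-multiplication from the right by functions of $x$.

Its even zero modes are given by a geometric series. Put

$$
\Psi=(1+RV)^{-1}|0\rangle=\sum_{n\ge0}(-RV)^n|0\rangle .
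\tag{2.6}
$$

The state $V\Psi$ is odd, so it has no vacuum component. Hence (2.3) gives $Q\Psi=-QRV\Psi=-V\Psi$, that is, $Q_A\Psi=0$. Conversely, if $Q_A\Phi=0$, applying $R$ gives $(1+RV)\Phi=|0\rangle\langle0|\Phi\rangle$. Therefore

$$
Q_A\Phi=0\quad\Longrightarrow\quad\Phi=\Psi\star\langle0|\Phi\rangle .
\tag{2.7}
$$

We normalize the zero mode by

$$
Z=\langle\Psi|\Psi\rangle=1+O(\hbar),\qquad u_A=\Psi\star Z^{-1/2},
$$

where $Z^s=\sum_r\binom sr(Z-1)^{\star r}$. The map is then defined as

$$
\hat A_i=\langle u_A|\nabla_iu_A\rangle,\qquad\nabla_i=i\frac{\partial}{\partial x^i}+\pi(A_i).
\tag{2.8}
$$

It is Hermitian, because $\langle u_A|u_A\rangle=1$.

Let us prove (2.1). By (2.5), $\pi(g)u_A$ is a zero mode of $Q_{A^g}$. By (2.7), it has the form

$$
\pi(g)u_A=u_{A^g}\star\hat g,\qquad \hat g=\langle u_{A^g}|\pi(g)|u_A\rangle .
\tag{2.9}
$$

Pairing each side with itself gives $\hat g^\dagger\star\hat g=1$. Applying (2.9) twice gives the consistency condition

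$$
\hat g(g_1\circ g_2,A)=\hat g(g_1,A^{g_2})\star\hat g(g_2,A).
$$

Thus $\hat g$ is invertible, and hence unitary. The operator $\nabla_i$ built from $A^g$ is $\pi(g)\nabla_i\pi(g)^\dagger$, so

$$
\hat A_i[A^g]=\langle u_A\star\hat g^\dagger|\nabla_i(u_A\star\hat g^\dagger)\rangle
=\hat g\star\hat A_i[A]\star\hat g^\dagger+i\hat g\star\partial_i\hat g^\dagger .
$$

We conclude that (2.8) and (2.9) solve the gauge equivalence condition for finite transformations. At each order in $\hbar$ they are polynomials in the fields and their derivatives. Since $\hat A=A+O(\hbar)$ and $\hat g=g+O(\hbar)$, they can be inverted order by order. By (2.9), fundamental matter is mapped covariantly by $\hat\phi=\langle u_A|\pi(\phi)|0\rangle$, and adjoint matter by $\hat\phi=\langle u_A|\pi(\phi)|u_A\rangle$.

## 3. General Term and Wilson Line

In this section, we evaluate (2.8), first in momentum space and then as a Wilson line.

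### 3.1. Integral Formula for General Term

Define $S(f)=\langle\Psi|\pi(f)|\Psi\rangle$ and $Y_i=i\langle\Psi|\partial_i\Psi\rangle$. Then $Z=S(1)$ and

$$
\hat A_i=Z^{-1/2}\star\big(S(A_i)+Y_i\big)\star Z^{-1/2}+iZ^{1/2}\star\partial_iZ^{-1/2}.
\tag{3.1}
$$

With the convention $f(x)=\int dk\,f(k)e^{ikx}$, we will show that

$$
S(f)=\sum_{n\ge1}\sum_{m=1}^n\int\prod_{a=1}^ndk_a\;
I_{n,m}\big[A(k_1),\dots,f(k_m),\dots,A(k_n)\big]\;e^{ik_1x}\star\cdots\star e^{ik_nx}.
\tag{3.2}
$$

The kernel $I_{n,m}$ is linear in a polarization $e_a$ for each $a\ne m$. The bracket means that $e_a$ is replaced by $A(k_a)$, that $f(k_m)$ occupies slot $m$, and that the matrices are multiplied in the order shown. Explicitly,

$$
\begin{aligned}
I_{n,m}={}&e^{-\frac12\sum_ak_aGk_a}\int_0^1\prod_{c=1}^{n-1}\frac{dt_c}{t_c}\;
\prod_{a<m}\big(\partial_{\zeta_a}\partial_{\chi_a}\big)\prod_{a>m}\big(\partial_{\chi_a}\partial_{\zeta_{a-1}}\big)\\
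&\times\exp\Big(-\sum_{a<b}t_{ab}\big[k_aCk_b+\chi_a\chi_b\,e_aCe_b+\zeta_{ab}(\chi_a\,e_aCk_b+\chi_b\,k_aCe_b)\big]\Big).
\end{aligned}
\tag{3.3}
$$

Here $\chi_a$ and $\zeta_c$ are Grassmann variables with $\chi_m=0$, the derivatives act from the left, and

$$
\zeta_{ab}=\sum_{a\le c<b}\zeta_c,\qquad
t_{ab}=t_a\cdots t_{b-1}\exp\Big(-\sum_{a\le c<c'<b}\zeta_c\zeta_{c'}\Big).
\tag{3.4}
$$

The quantity $Y_i$ is given by the expression for $S(1)$ with the extra factor $-(k_{m+1}+\cdots+k_n)_i$.

To derive this, note that by (2.6) the $(n,m)$ term of $S(f)$ is

$$
\langle0|(-VR)^{m-1}\,\pi(f)\,(-RV)^{n-m}|0\rangle .
$$

For plane waves, the matrices and the $x$-dependence factor out as in (3.2). In the remaining oscillator expectation value, we write each odd operator as a derivative of an even one:

$$
(e_a\psi)\,e^{ik_a\xi}=\partial_{\chi_a}e^{L_a},\qquad L_a=ik_a\xi+\chi_a\,e_a\psi,
$$

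$$
R=\int_0^1\frac{dt_c}{t_c}\,\partial_{\zeta_c}U_c,\qquad U_c=t_c^{\cal N}e^{\zeta_cQ}.
$$

The derivatives can be moved to the left in their original order. Reversing each pair absorbs the sign in $-VR$ or $-RV$, and gives the derivatives in (3.3).

They act on $\langle0|e^{L_1}U_1e^{L_2}\cdots U_{n-1}e^{L_n}|0\rangle$. Each $U_c$ fixes $|0\rangle$ and $\langle0|$, and transforms the oscillators linearly. By Wick's theorem this expectation value is

$$
\exp\Big(\tfrac12\sum_a\langle0|L_a^2|0\rangle+\sum_{a<b}\langle0|L_aU_a\cdots U_{b-1}L_b|0\rangle\Big).
$$

The elementary contractions are $\langle\xi^i\xi^j\rangle=\langle\psi^i\psi^j\rangle=C^{ij}$, so $\langle L_a^2\rangle=-k_aGk_a$. Since $[\zeta Q,\zeta'Q]=-2\zeta\zeta'{\cal N}$, on states of degree one we have

$$
U_a\cdots U_{b-1}=t_{ab}(1+\zeta_{ab}Q).
$$

Finally, $QL_b|0\rangle=(-k_b\psi+i\chi_b\,e_b\xi)|0\rangle$, so that

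$$
\langle L_aL_b\rangle=-k_aCk_b-\chi_a\chi_b\,e_aCe_b,\qquad
\langle L_aQL_b\rangle=-\chi_a\,e_aCk_b-\chi_b\,k_aCe_b .
$$

This proves (3.3).

Each $\zeta_c$ occurs only in terms containing $t_c$, so the factors $1/t_c$ cancel. Thus $I_{n,m}$ is the integral of a polynomial times an exponential over the unit cube, and is entire in the momenta and in $\theta$. Since $Z-1=O(A^2)$, only finitely many terms of (3.1) contribute at a given order in $A$.

### 3.2. Wilson Line Representation

For the rest of section 3 we set $G=\theta_0=0$ and write $u=u_A$. A direct computation gives

$$
\{Q_A,\eta^i+\bar\eta^i\}=\xi^i-\theta^{ij}\pi(A_j),
$$

and the left side has zero expectation value in $u$. Together with $x^i\star u=u\star x^i+i\theta^{ij}\partial_ju$, this yields

$$
\langle u|\pi(x^i)|u\rangle=x^i+\theta^{ij}\hat A_j .
\tag{3.5}
$$

Let $\dot\xi^i=[{\cal N},\xi^i]=y^i-\bar y^i$, which commutes with $\xi^j$ when $G=0$. From (2.4) and $\{Q,\psi^i\}=-i\dot\xi^i$, the Hamiltonian is

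$$
H=Q_A^2={\cal N}-i\dot\xi^i\pi(A_i)+\tfrac i2\psi^i\psi^j\pi(F_{ij}),
\tag{3.6}
$$

where $F_{ij}=\partial_iA_j-\partial_jA_i-i[A_i,A_j]$.

We now show that $e^{-\beta H}$ tends to $P=|u\rangle\langle u|$ at each weight as $\beta\to\infty$. Discard the states of weight greater than $w$. Since $H-{\cal N}$ raises the weight, $\prod_{j=0}^w(H-j)$ is nilpotent. The space therefore splits into generalized eigenspaces of $H$ with eigenvalues $0,1,\dots,w$.

On odd states ${\cal N}$ is invertible, and hence so is $H$. The generalized eigenspace for $0$ is thus purely even. The odd operator $Q_A$ preserves this space, so it must annihilate it. It follows that $e^{-\beta H}\Phi$ converges to a zero mode, which has the form $u\star f$ by (2.7). Pairing with $u$ gives $f=\langle u|\Phi\rangle$, as required.

Using $\langle0|u\rangle=Z^{-1/2}$ and (3.5), we obtain

$$
\langle0|P|0\rangle=Z^{-1},\qquad
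\langle0|P\,\pi(x^i)\,P|0\rangle=Z^{-1/2}\star(x^i+\theta^{ij}\hat A_j)\star Z^{-1/2}.
\tag{3.7}
$$

In the interaction picture for ${\cal N}$, the Dyson series of (3.6) is the Wilson line (1.2) on $[-\beta,\beta]$, with larger $\sigma$ to the left. For $\sigma>\sigma'$, both $\langle\xi^i(\sigma)\xi^j(\sigma')\rangle$ and $\langle\psi^i(\sigma)\psi^j(\sigma')\rangle$ equal $C^{ij}e^{-(\sigma-\sigma')}$. The star product in $x$ adds $\frac i2\theta^{ij}$ to the contraction of $X=x+\xi$, which gives (1.3).

The two quantities in (3.7) are therefore $\langle W\rangle$ and $\langle X^i(0)W\rangle$, defined by the limit $\beta\to\infty$. This proves (1.1).

### 3.3. Comparison with Known Results

Let $f\bullet f'=\int_0^1ds\,f\star_{s\theta}f'$, where $\star_{s\theta}$ is the star product with parameter $s\theta$. The first kernels are $I_{1,1}=1$ and

$$
I_{2,2}=e_1Ck_2\int_0^1dt\,e^{-tk_1Ck_2},\qquad
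I_{2,1}=-k_1Ce_2\int_0^1dt\,e^{-tk_1Ck_2},
$$

$$
I_{3,2}\big|_{k_2=0}=e_1Ce_3\int_0^1dt\,e^{-tk_1Ck_3}.
$$

Up to higher orders in $A$, they give

$$
S(f)=f-\tfrac12\theta^{kl}\{A_k,\partial_lf\}_\bullet,\qquad
Z=1-\tfrac i2\theta^{kl}A_k\bullet A_l,\qquad
Y_i=\tfrac12\theta^{kl}A_k\bullet\partial_iA_l .
$$

Substituting in (3.1), we find

$$
\hat A_i=A_i-\tfrac14\theta^{kl}\{A_k,\,2\partial_lA_i-\partial_iA_l\}_\bullet+O(A^3).
$$

Up to conventions, this is the non-Abelian quadratic term of [10]. For $U(1)$, $\frac12\{f,f'\}_\bullet$ is the generalized star product $(f,f')$, and we recover $A^{(2)}$ of [5]. Solutions of (2.1) that agree at this order can differ at cubic order by a field redefinition and a gauge transformation [12], so we do not claim termwise agreement beyond it.

An all-order check is provided by a constant $U(1)$ field strength. In that case $\Pi_i=\nabla_i+F_{ij}\pi(x^j)$ commutes with $Q_A$, and $[\Pi_i,\Pi_j]=-iF_{ij}$. Hence $\Pi_i(u\star f)=u\star\hat\Pi_if$. By (2.8) and (3.5),

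$$
\hat\Pi=(1+F\theta)\hat\nabla+Fx_R,
$$

where $\hat\nabla_if=i\partial_if+\hat A_i\star f$ and $x_R^if=f\star x^i$. These operators obey $[\hat\nabla_i,\hat\nabla_j]=i\hat F_{ij}$, $[\hat\nabla_i,x_R^j]=i\delta_i^j$ and $[x^i_R,x^j_R]=-i\theta^{ij}$. The commutator of two $\hat\Pi$'s then gives

$$
(1+F\theta)\hat F(1+\theta F)-2F-F\theta F=-F .
$$

Thus

$$
\hat F=(1+F\theta)^{-1}F,
\tag{3.8}
$$

which is the exact result of [1].

## 4. Convergence of Seiberg-Witten Map

In this section $\theta,\theta_0$ and $G$ are numerical matrices. We write $\hat A^{(n)}$ for the term of order $n$ in $A$ in (3.1). Convergence reduces to bounding the geometric series (2.6).

### 4.1. Analytic Fields

First let $G=0$, with $\theta$ and $\theta_0$ arbitrary. For $f=\int e^{ikx}d\mu(k)$, with $\mu$ a matrix-valued measure, define

$$
\|f\|_\rho=\int e^{\rho|k|}\,\|d\mu(k)\|,\qquad|k|=\sum_i|k_i| .
$$

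This norm is submultiplicative for every Moyal product. Choose $\ell>0$ with $\sum_j|C^{ij}|\le\ell^2$ for all $i$, and suppose that

$$
\kappa\equiv2(d+2)\,\ell\sum_i\|A_i\|_{3\ell}<\frac1{1+e^{d/2}}.
\tag{4.1}
$$

*Then $\sum_n\|\hat A_i^{(n)}\|_\rho<\infty$ for every $\rho<\ell$. The sum satisfies (2.1) whenever $A$ and $A^g$ both obey (4.1) and $\|g\|_{3\ell}<\infty$.*

In particular, any field with $\|A_i\|_\rho<\infty$ for some $\rho>0$ is covered once $\theta-\theta_0$ is small enough.

For the proof we use units with $\ell=1$. To an elementary state

$$
M\,e^{ipx}\,y^\alpha\eta^J\,e^{iqy},
$$

with $M$ a matrix and $p,q$ real, we assign the size $\|M\|\,|\alpha|!\,e^{|p|+|q|}$. Let ${\cal B}$ consist of the sums and integrals of such states with finite total size. The norm is the infimum of the total size over all representations. It controls every derivative on compact sets, so ${\cal B}$ is a Banach space of smooth functions. We need four estimates.

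(a) The operator $\pi(e^{ikx})$ star-multiplies by $e^{ikx}$, multiplies by $e^{iky}$, and shifts $y^j$ by $ik_iC^{ij}$. The shift is real and at most $|k|$. For $r=|\alpha|$ we have $\sum_j\binom rj|k|^j(r-j)!\le r!\,e^{|k|}$. Each of the three operations thus costs at most $e^{|k|}$, and $\|\pi(f)\|\le\|f\|_3$.

(b) The bound on the rows of $C$ gives $\|\psi^i\|\le2$.

(c) On an odd elementary state, with $s=|J|\ge1$,

$$
R\,(y^\alpha\eta^Je^{iqy})=\int_0^1dt\;t^{r+s-1}\,Q\,(y^\alpha\eta^Je^{itqy}).
$$

The part $y\,\partial_\eta$ of $Q$ multiplies the size by at most $s(r+1)/(r+s)\le d$. The part $\eta\,\partial_y$ acting on $y^\alpha$ contributes at most $1$. Acting on the exponential, it contributes at most $\int_0^1dt\,|q|e^{-(1-t)|q|}\le1$. Hence $\|R\|\le d+2$ on odd states.

(d) Pairing with an elementary state evaluates a derivative of the other state at a real value of $y$, so it does not depend on the representation. The bosonic factor in the pairing of two elementary states is

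$$
\partial_v^\alpha\partial_{v'}^{\alpha'}\exp\big[(v-iq)C(v'+iq')\big]\Big|_{v=v'=0}.
$$

Since $qCq'$ is imaginary, Cauchy's estimate on the unit polydisc bounds this by $\alpha!\,\alpha'!\,e^{d+|q|+|q'|}$. The fermionic factor is zero or a minor of $C$, of modulus at most 1. Hence $\|\langle\Phi|\Phi'\rangle\|_1\le e^d\|\Phi\|\|\Phi'\|$.

By (a)–(c), the $n$-th term of (2.6) has norm at most $\kappa^n$. For $n\ge1$ it has no vacuum component. By (d), the norms of the terms of $Z-1$ therefore add up to at most

$$
e^d\frac{\kappa^2}{(1-\kappa)^2}<1 .
$$

The series for $Z^{\pm1/2}$ and $u_A$ then converge absolutely. The single $x$-derivative in (2.8) is absorbed by lowering the exponent from $1$ to $\rho<1$, which proves convergence.

The identities (2.3)–(2.5) hold on elementary states and extend to ${\cal B}$ by superposition. Since $1+RV$ is invertible on the even part of ${\cal B}$, (2.7) holds there too. The proof of (2.1) now applies unchanged.

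### 4.2. Bounded Fields

Analyticity can be dropped if we use $G$. From now on let $\theta_0=0$, let $\theta$ be invertible, and choose $G$ so that $C\ge0$. One such choice is $G=\frac12\sqrt{-\theta^2}$. We take fields in $C_b^\infty$, the smooth functions that are bounded together with all their derivatives.

Write $C^{ij}=E^{i*}_\mu E^j_\mu$, with $\mu=1,\dots,{\rm rank}\,C$. Modulo null states, $y^i=E^i_\mu a^\dagger_\mu$ and $\eta^i=E^i_\mu b^\dagger_\mu$ act on an ordinary Fock space ${\cal F}$. Let ${\cal H}$ be the irreducible representation of $[x^i,x^j]=i\theta^{ij}$, tensored with ${\bf C}^N$. States are now bounded operators ${\cal H}\to{\cal F}\otimes{\cal H}$, with pairing $\Phi^\dagger\Phi'$.

Translations of $x$ are implemented by unitary operators on ${\cal H}$. We call an operator smooth if its translates depend smoothly, in norm, on the translation. By the theorem of Cordes [16], the smooth operators on ${\cal H}$ are exactly those with Weyl symbol in $C_b^\infty$, and the two Fréchet topologies agree.

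The operators $x^i+\xi^i$ are self-adjoint and commute. The spectral theorem therefore defines $\pi(f)$, with $\|\pi(f)\|\le\sup_x\|f(x)\|$. The bosonic oscillators generate translations of $\xi$, so (2.4) holds for $f\in C_b^\infty$. The $\psi^i$ are now finite matrices, and

$$
\|V\|\le\kappa'\equiv\sup_x\|\psi^i\otimes A_i(x)\| .
$$

For $U(1)$, $\kappa'=\sup_x(G^{ij}A_iA_j)^{1/2}$.

*If $A\in C_b^\infty$ and $\kappa'<\frac12$, then $\sum_n\hat A^{(n)}$ converges uniformly with all derivatives. The sum satisfies (2.1) for every unitary $g\in C_b^\infty$ such that $A^g$ obeys the same bound.*

Indeed $\|R\|\le1$, because $Q^2={\cal N}$. The norms of the terms of $Z-1$ add up to at most $\kappa'^2/(1-\kappa')^2<1$, so the series for $u_A$ converges in norm. Taking $r$ derivatives of a product of $n$ gauge fields gives at most $n^r$ terms, each with at most $r$ differentiated factors. The majorant series still converges for a slightly larger $\kappa'$, so all the differentiated series converge as well. Cordes' theorem converts this into convergence of the symbols, and (2.1) follows as in section 2.

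### 4.3. Continuation to Large Fields

We keep the setting of section 4.2 but drop the bound on $\kappa'$. In terms of $\alpha_\mu=a_\mu-iE_\mu^i\pi(A_i)$, the supercharge is $Q_A=b^\dagger_\mu\alpha_\mu+b_\mu\alpha_\mu^\dagger$. From $[a_\mu,\pi(f)]=E^i_\mu\pi(\partial_if)$ we find

$$
[\alpha_\mu,\alpha_\nu^\dagger]=\delta_{\mu\nu}+iE^i_\mu E^{j*}_\nu\pi(F_{ij}),\qquad
[\alpha_\mu,\alpha_\nu]=-iE^i_\mu E^j_\nu\pi(F_{ij}).
$$

Therefore

$$
Q_A^2=\alpha^\dagger_\mu\alpha_\mu+\pi({\cal M}),\qquad
{\cal M}(x)=b_\mu^\dagger b_\mu+\tfrac i2:\!\psi^i\psi^j\!:F_{ij}(x),
\tag{4.2}
$$

where the colons denote normal ordering. The matrix ${\cal M}(x)$ is finite-dimensional. We impose the gauge invariant condition

$$
{\cal M}(x)\ge\delta>0\quad\text{on odd fermion states, for all }x .
\tag{4.3}
$$

*Let $A\in C_b^\infty$ satisfy (4.3). Assume either that $N=1$, or that $A$ tends to zero at infinity. Then there is a smooth isometry $u$ from ${\cal H}$ onto $\ker Q_A$, and (2.8) defines $\hat A\in C_b^\infty$. The gauge orbit of $\hat A$ depends only on the gauge orbit of $A$. For $\kappa'<\frac12$ it is the orbit of the sum of the series.*

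To prove this, consider the path $A_s=sA(x)$ in the first case and $A_s=sA(sx)$ in the second, with $0\le s\le1$. Both paths are continuous in the supremum norm. Their field strengths are $sF(x)$ and $s^2F(sx)$. The corresponding ${\cal M}_s$ is thus a convex combination of $b^\dagger_\mu b_\mu$ and a value of ${\cal M}$. By (4.2), $Q_{A_s}^2\ge\delta'=\min(1,\delta)$ on odd states.

The operator $Q_{A_s}$ is odd and self-adjoint, so its square has the same nonzero spectrum on even and odd states. Its kernel is therefore even and is separated from the rest of its spectrum by at least $\sqrt{\delta'}$. The projector onto the kernel is

$$
P_s=\oint_{|z|=\sqrt{\delta'}/2}\frac{dz}{2\pi i}\,(z-Q_{A_s})^{-1}.
$$

It is norm continuous in $s$. It is also smooth, because a translation changes $Q_{A_s}$ only by translating $A_s$.

Divide $[0,1]$ into finitely many steps such that consecutive projectors obey $\|P-P'\|<1$. Starting from $u=|0\rangle$, set at each step

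$$
u'=P'u\,(u^\dagger P'u)^{-1/2}.
\tag{4.4}
$$

We have $u^\dagger P'u\ge1-\|P-P'\|>0$, and $P'PP'$ is invertible on the range of $P'$. Hence $u'$ is a smooth isometry onto that range. At $s=1$ we obtain the required $u$, and $\hat A\in C_b^\infty$ by Cordes' theorem.

Two such isometries differ by the smooth unitary $u_2^\dagger u_1$, which changes $\hat A$ by a noncommutative gauge transformation. For a unitary $g\in C_b^\infty$, $\pi(g)u$ is such an isometry for $A^g$, and it gives the same $\hat A$. For $\kappa'<\frac12$, the $u_A$ of section 4.2 is one of the allowed choices. This completes the proof.

Expanding the resolvent in (4.4) shows that $u$ can locally be chosen analytic in $A$. The construction is therefore an analytic continuation of the series, modulo gauge transformations.

For $d=2$ and $G=\frac12\sqrt{-\theta^2}$ there is a single odd fermion state, and (4.3) reads

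$$
1-\theta^{12}F_{12}(x)\ge\delta .
$$

Fields of one sign may thus be arbitrarily strong. For the other sign, the map extends all the way to the value of $F$ at which the constant-field solution (3.8) has its pole.

## 5. Conclusion and Discussion

We have expressed a Seiberg-Witten map for $U(N)$ as the connection induced on the zero modes of $Q_A$. The zero modes are given by a geometric series, which yields the general term (3.3), the Wilson line formula (1.1) and the convergence bounds of section 4. Any compact gauge group in a unitary representation is included, with $\hat A$ taking values in the enveloping matrix algebra.

Setting $\theta=0$ and $\theta_0\ne0$ in (3.1)–(3.4) gives a closed map from noncommutative to ordinary $U(N)$ fields. We have not shown that it is the exact inverse of the forward map, nor identified the field redefinition that relates it to the formula of [6] for $N=1$.

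The constants in sections 4.1 and 4.2 are sufficient and are not claimed to be optimal. The map is invertible as a formal series, but we have not proved that the summed map is a bijection of gauge orbits. For $G>0$ its linear term is the smoothing operator $e^{\frac12G^{ij}\partial_i\partial_j}$, so we do not expect it to be onto. Whether it separates the gauge orbits satisfying (4.3) remains open.
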